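# On the rigidity of the blocks of Hecke algebras of complex reflection groups

Claude

*Autonomous unpublished manuscript*

## Introduction

By a theorem of Rouquier [Ro1], Lusztig's families of characters of a Weyl group are the blocks of its Hecke algebra over a suitable ring. This description makes sense for every complex reflection group, and it leads one to ask how blocks vary with the parameters. A block is both a set of characters and an algebra. Chlouveraki [Ch] showed that the sets of characters are governed by finitely many essential monomials. We show that the same is true of the algebras, for arbitrary specializations and in every characteristic.

Let $W$ be an irreducible complex reflection group, with field of definition $K$ and braid group $B$. Take an indeterminate $v_{\mathcal C,j}$ for each orbit $\mathcal C$ of reflecting hyperplanes and each $0\le j<e_{\mathcal C}$, where $e_{\mathcal C}$ is the order of the pointwise stabilizer of a hyperplane in $\mathcal C$. Let $\mu(K)$ be the group of roots of unity of $K$, and set
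$$A:=\mathbb Z_K[\mathbf v,\mathbf v^{-1}],\qquad F:=K(\mathbf v),\qquad u_{\mathcal C,j}:=\zeta_{e_{\mathcal C}}^{\,j}\,v_{\mathcal C,j}^{|\mu(K)|}.$$
The generic Hecke algebra $\mathcal H$ is the quotient of $A[B]$ by the relations $\prod_j(\mathbf s-u_{\mathcal C,j})=0$, where $\mathbf s$ is a monodromy generator around $\mathcal C$. We use the following facts.

* **(H1)** $\mathcal H$ is free of rank $|W|$ and has a canonical symmetrizing form $t$. This is assumed in [Ch, 3.2.2] and is now known for all $W$; see [CCPP] and its references.
* **(H2)** $F\mathcal H$ is split semisimple [Ma]. We index its irreducible characters by $\mathrm{Irr}(W)$.
* **(H3)** Each Schur element $s_\chi$ is the product of a non-zero element of $\mathbb Z_K$, a monomial, and *factors* $\Psi(M)$. Here $\Psi$ is a $K$-cyclotomic polynomial and $M$ is a monomial whose exponents have gcd $1$ [Ch, Thm. 3.2.5].

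For a prime ideal $\mathfrak p$ of $\mathbb Z_K$, such a monomial $M$ is *$\mathfrak p$-essential* if $\Psi(1)\in\mathfrak p$. The main theorem of [Ch], Theorem 3.2.17, concerns adapted morphisms, that is, surjections onto Laurent polynomial rings which send monomials to monomials. It computes the partition of $\mathrm{Irr}(W)$ into $\mathfrak p$-blocks from the $\mathfrak p$-essential monomials that are sent to $1$.

Now let $\theta:A\to\mathcal O$ be any $\mathbb Z_K$-algebra morphism to a local ring, and set $\mathcal H_\theta:=\mathcal O\otimes_A\mathcal H$. The *saturation* of a set of monomials is the group of monomials that have a non-zero power in the group generated by the set. For $\mathcal B\subseteq\mathrm{Irr}(W)$, let $L(\mathcal B,\theta)$ be the saturation of
$$\{M\mid \Psi(M)\text{ is a factor of some }s_\chi,\ \chi\in\mathcal B,\text{ and }\theta(\Psi(M))\notin\mathcal O^\times\}.$$
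Let $e_{\mathcal B}\in F\mathcal H$ be the central idempotent attached to $\mathcal B$.

**Main Theorem.** *Let $\mathcal O$ be a strictly henselian local $\mathbb Z_K$-algebra, for instance an algebraically closed field. Let $\theta,\theta':A\to\mathcal O$ be $\mathbb Z_K$-algebra morphisms and $\mathcal B$ a union of blocks of $\mathcal H_\theta$. Suppose that $L(\mathcal B,\theta)=L(\mathcal B,\theta')$ and that $\theta,\theta'$ agree on this group. Then:*

1. *$\mathcal B$ is a union of blocks of $\mathcal H_{\theta'}$, with the same partition into blocks.*
2. *There is an $\mathcal O$-algebra isomorphism $\mathcal H_\theta e_{\mathcal B}\simeq\mathcal H_{\theta'}e_{\mathcal B}$ preserving the characteristic polynomials attached to every $\chi\in\mathcal B$. In particular, the decomposition matrices coincide.*

Thus multiplicative relations between the parameters that lie outside $L(\mathcal B,\theta)$ have no effect on the block. Two cyclotomic Hecke algebras lying on the same essential hyperplanes are isomorphic étale-locally over the Rouquier ring (Corollary 4.1). Over an algebraically closed field, a block algebra is constant on each connected component of the locus where its characters form a block (Theorem 4.3). That theorem also shows that the result is sharp: as soon as one more factor vanishes, the set of characters ceases to be a block.

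Let us compare this with earlier work. Thiel extended the semicontinuity of block partitions to general flat families [Th2]. He also showed that some stratification of the base controls the decomposition matrices [Th1], but that result does not identify the strata for Hecke algebras. For $G(d,1,n)$ over a field, isomorphisms like ours follow from the work of Brundan and Kleshchev [BK] and Rouquier [Ro3], which Rostam [Ros] extended to $G(de,e,n)$. For Coxeter groups, Lusztig's asymptotic ring [Lu] gives isomorphisms of this kind along one-parameter families. I know of no such result in the literature for arbitrary $W$. Our argument is uniform once (H1)–(H3) are granted.

Section 1 shows that, when the centre of an algebra commutes with specialization, the triviality of a deformation can be tested at the primes of height one. Section 2 verifies this hypothesis for $\mathcal H$. Section 3 treats the primes of height one with the Galois action on $B$ and proves the Main Theorem. Section 4 gives the consequences.

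## 1. On deformations

In this section we make the following assumptions.

**Assumptions 1.1.** $R$ is a Noetherian integrally closed local domain, with field of fractions $F$ and residue field $k$. The $R$-algebra $\Lambda$ is free of finite rank, $F\Lambda$ is split semisimple, and $\dim_kZ(k\Lambda)=\dim_FZ(F\Lambda)$.

We will use an elementary fact about matrices over a local ring:

$(*)$ If the minors of size $\rho+1$ vanish and the reduction has rank $\rho$, then the matrix is equivalent to $\mathrm{diag}(I_\rho,0)$.

This applies to $\mathrm{ad}:\Lambda\to\mathrm{End}_R(\Lambda)$, whose rank we call $\rho$. So the cokernel $C$ of $\mathrm{ad}$ is free, and $Z(\Lambda)$ commutes with every base change. Also, the irreducible characters of $F\Lambda$ map $\Lambda$ into $R$, so they make sense after any base change.

**Lemma 1.2.** *Let $S$ be a local ring flat over $R$. Let $\psi$ be an $S$-algebra automorphism of $S\Lambda$ which preserves each irreducible character and is the identity modulo the maximal ideal. Then $\psi$ is inner.*

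*Proof.* Define $\lambda:S\Lambda\to\mathrm{End}_S(S\Lambda)$ by $\lambda(g)(h)=gh-\psi(h)g$. By flatness, $S\subseteq FS:=F\otimes_RS$. The algebra $FS\Lambda$ is a product of matrix algebras. The automorphism $\psi$ preserves each of them, since it preserves the radical of each form $(a,b)\mapsto\chi(ab)$.

By the Skolem–Noether theorem, $\psi$ is inner over each local ring of $FS$, and there $\lambda$ is equivalent to $\mathrm{ad}$. Hence the minors of $\lambda$ of size $\rho+1$ vanish in $S$. The reduction of $\lambda$ is $\mathrm{ad}$, of rank $\rho$. By $(*)$, the element $1$ of its kernel lifts to some $g\in\ker\lambda$. Then $g$ is a unit and $\psi(h)=ghg^{-1}$. ∎

A *deformation* of $\Lambda$ is an $R[[\epsilon]]$-algebra $\tilde\Lambda$, free as a module, with $\tilde\Lambda/\epsilon\tilde\Lambda=\Lambda$. It is *trivial* if it has an isomorphism with $\Lambda[[\epsilon]]$ that is the identity modulo $\epsilon$. The next proof uses Gerstenhaber's obstruction theory [Ge].

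**Proposition 1.3.** *A deformation $\tilde\Lambda$ is trivial if every prime $\mathfrak q$ of height one of $R$ satisfies one of the following conditions.*

* *(a) $R_{\mathfrak q}\Lambda$ is a product of matrix algebras over $R_{\mathfrak q}$.*
* *(b) For each $m$, there is a flat $R_{\mathfrak q}[\epsilon]/(\epsilon^{m+1})$-algebra $\tilde S$, with $S:=\tilde S/\epsilon\tilde S$ faithfully flat over $R_{\mathfrak q}$, and an isomorphism $\psi:\tilde S\tilde\Lambda\to\tilde S\Lambda$ that is the identity modulo $\epsilon$.*

*Proof.* The Hochschild differential $(d\Delta)(a,b)=a\Delta(b)-\Delta(ab)+\Delta(a)b$ induces a map
$$d:C\to\mathrm{Hom}_R(\Lambda\otimes\Lambda,\Lambda).$$
This map is injective, because $C$ is free and the derivations of $F\Lambda$ are inner. It remains injective after flat base change, so in (b) every $S$-derivation of $S\Lambda$ is inner.

Suppose that $\tilde\Lambda$ has been identified with $\Lambda[[\epsilon]]$ as a module in such a way that its product is $ab+\epsilon^m\mu(a,b)+\cdots$, with $m\ge1$. Then $\mu$ is a cocycle. Since $F\Lambda$ is separable, $\mu=d\nu$ for a unique $\nu\in FC$.

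We claim that $\nu\in C_{\mathfrak q}$ for every $\mathfrak q$ of height one. In case (a), this follows from the separability of $R_{\mathfrak q}\Lambda$. In case (b), write $\psi=\mathrm{id}+\epsilon^j\Delta$ with $1\le j\le m$. Flatness gives $\epsilon^j\tilde S/\epsilon^{j+1}\tilde S\simeq S$. If $j<m$, then $\Delta$ reduces to a derivation of $S\Lambda$. This derivation is inner, so composing $\psi$ with conjugation by some $1+\epsilon^jh$ increases $j$. When $j=m$, we obtain $\mu=d\Delta$ over $S$. Faithful flatness gives $\mu\in d(C_{\mathfrak q})$, as claimed.

Since $C$ is free and $R$ is Noetherian and integrally closed, $\nu\in\bigcap_{\mathfrak q}C_{\mathfrak q}=C$. Lift $\nu$ to $\Delta\in\mathrm{End}_R(\Lambda)$. The change of coordinates $\mathrm{id}+\epsilon^m\Delta$ removes the term $\epsilon^m\mu$. These successive changes converge $\epsilon$-adically. ∎

## 2. On centres

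We now show that the dimension of the centre of $\mathcal H$ does not change under specialization. For Coxeter groups this is due to Geck, Pfeiffer and Rouquier ([GP, §8.2], [GR]). Results on centres for other groups can be found in [CP] and [HMSW]. The idea of studying a conjugacy class through the function $|x-gx|$ and the eigenspaces of $g$ comes from He and Nie [HN].

Until Theorem 2.3, $W\subset\mathrm U(V)$ is any finite reflection group, and the $u_{\mathcal C,j}$ are non-zero elements of a field $k$. For each reflecting hyperplane $H$, fix a linear form $\alpha_H$ of norm $1$ with kernel $H$. A point or a path is *regular* if it avoids all these hyperplanes.

### 2.1. Segments

For regular $x,p$, let $\mathcal H(x,p)$ be the $k$-space spanned by the homotopy classes of regular paths from $x$ to the orbit $Wp$, modulo the Hecke relations. In terms of paths in $V^{\rm reg}/W$, these relations are $\gamma_1\prod_j(\mathbf s-u_{\mathcal C,j})\,\gamma_2=0$. The spaces $\mathcal H(x,p)$ form a local system on $V^{\rm reg}\times V^{\rm reg}$, and we identify nearby fibres.

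Let $q\in Wp$. In a small ball around $(x,q)$, the pairs $(x',q')$ for which the segment $[x',q']$ is regular form a dense semialgebraic set. On each of its finitely many components, the class of $[x',q']$ is a constant element of $\mathcal H(x,p)$. Let $\mathrm{Seg}(x,q)$ be the non-empty set of elements given by the components whose closure contains $(x,q)$. Then
$$\mathrm{Seg}(x',q')\subseteq\mathrm{Seg}(x,q)\quad\text{for }(x',q')\text{ close to }(x,q).\tag{1}$$
Let $E_d(x,p)$ be the span of the sets $\mathrm{Seg}(x,q)$ with $q\in Wp$ and $|x-q|<d$.

**Lemma 2.1.**

1. *Modulo $E_{|x-q|}(x,q)$, any two elements of $\mathrm{Seg}(x,q)$ differ by a factor in $k^\times$.*
2. *Choose one element in each $\mathrm{Seg}(x,q)$, $q\in Wp$. Those with $|x-q|<d$ span $E_d(x,p)$, and all of them together span $\mathcal H(x,p)$.*

*Proof.* We prove part 1 by induction on the number $r(x,q)$ of points of $Wq$ that are strictly closer to $x$ than $q$ is. Assume it for all pairs with $r(x,q)<r$.

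*Step 1. Let $[x_0,x_l]$ be a regular segment of length $l$. Suppose that the open ball of centre $x_l$ and radius $d+l$ contains at most $r$ points of $Wp$. Then transport along the segment maps $E_d(x_0,p)$ into $E_{d+l}(x_l,p)$.*

Let $x_t$, $0\le t\le l$, be the parametrization by length, and set $E^t:=E_{d+t}(x_t,p)$. The balls of centre $x_t$ and radius $d+t$ increase with $t$, and each orbit point $q$ in such a ball has $r(x_t,q)<r$. By the induction hypothesis, $E^t$ is spanned by any choice of one element from each relevant set $\mathrm{Seg}(x_t,q)$.

For $t'>t$ close to $t$, we can make this choice inside $\mathrm{Seg}(x_{t'},q)$ by (1), so $E^t\subseteq E^{t'}$. For $t'<t$ close to $t$, (1) gives $E^{t'}\subseteq E^t$ directly. Hence $E^t$ increases with $t$.

*Step 2.* Let $r(x,q)=r$. We may assume $x\ne q$. Choose $m\in[x,q]$, $m\neq x$, so close to $x$ that $[x,m]$ is regular and (1) holds near $[x,m]\times\{wq\}$ for all $w\in W$. The closed ball of centre $m$ through $q$ lies, except for $q$, in the open ball of centre $x$ and radius $|x-q|$. So, for $(m',q')$ close to $(m,q)$,
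$$|m'-wq'|<|m'-q'|\ \Longrightarrow\ |x-wq|<|x-q|.\tag{2}$$

The segment $[x',q']$ meets $H$ exactly when $\alpha_H(x')/\alpha_H(q')\in\mathbb R_{<0}$. These conditions define real hypersurfaces that meet pairwise in codimension two. It therefore suffices to compare the two sides of one hypersurface at a pair $(x',q')$, as close as we like to $(x,q)$, such that $[x',q']$ meets a single hyperplane $H$. Let $z$ be the point of intersection. Let $m'$ divide $[x',q']$ in the same ratio as $m$ divides $[x,q]$, and take $a\in[m',z]$ very close to $z$, with $a\ne z$.

Let $s$ be the distinguished reflection of $H$, of order $e$. The Hecke relation at $a$ involves paths $\gamma_0,\dots,\gamma_e$, and the coefficients of $\gamma_0$ and $\gamma_e$ are non-zero. Here $\gamma_j$ goes from $a$ to $s^jq'$ inside a thin convex neighbourhood of $[z,s^jq']=s^j[z,q']$, and $\arg\alpha_H$ varies by $-\pi+2\pi j/e$ along it. This neighbourhood meets no other hyperplane, so the variation determines the homotopy class.

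After transport to $x'$, the paths $\gamma_0$ and $\gamma_e$ are the two elements to be compared. For $0<j<e$, the path $\gamma_j$ is homotopic to the regular segment $[a,s^jq']$, and
$$|a-s^jq'|<|a-z|+|z-s^jq'|=|a-q'|.$$
By (2) and Step 1, transport to $m'$ takes $\gamma_j$ into $E_{|m'-q'|}(m',q')$. By (1) and (2), this space lies in $E_{|x-q|}(x,q)$. This proves part 1, and the first assertion of part 2 follows.

Finally, Step 1 now holds for every $r$, so $E_\infty(x,p)$ is stable under transport in $x$. It contains the constant path when $x\in Wp$. Hence it contains every path. ∎

### 2.2. Traces

Let $\sigma\in\mathrm U(V)$ normalize $W$. We call $\sigma$ *generic* if, for each $g\in\sigma W$, distinct eigenvalues of $g$ have distinct real parts and none of them is $-1$.

A *$\sigma$-loop* is a regular path $\gamma$ with $\gamma(1)\in\sigma W\gamma(0)$. A *$\sigma$-trace* is a $k$-valued function $\tau$ on $\sigma$-loops that is constant on continuous families and induces a linear form on each $\mathcal H(x,\sigma x)$.

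Let $\sigma$ be generic and $g\in\sigma W$. Number the eigenspaces $V_i$ of $g$ so that the numbers $\mu_i:=|1-\lambda_i|^2$ increase, where $\lambda_i$ is the eigenvalue on $V_i$. For $x=\sum x_i$ with $x_i\in V_i$, put $x(t):=\sum t^{\mu_i}x_i$. We call $x$ *good for $g$* if, for every $H$:

* (i) $x_i\notin H$, where $i$ is the first index with $V_i\not\subseteq H$;
* (ii) $[x(t),gx(t)]$ avoids $H$ for $0<t\le1$.

The points satisfying (i) for all $H$ form a connected open set. On this set, $\alpha_H(gx(t))/\alpha_H(x(t))$ tends to $\lambda_i\ne-1$ locally uniformly as $t\to0$. So good points exist, and the $\sigma$-loops $[x,gx]$ with $x$ good all belong to one continuous family. We write $\tau(g)$ for the common value of $\tau$ on them.

**Proposition 2.2.** *Suppose that $V^W=0$ and that $\sigma$ is generic. If $\tau$ is a non-zero $\sigma$-trace, then $\tau(g)\neq0$ for some $g\in\sigma W$.*

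*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. For $g\in\sigma W$, consider the function $Q_g(x):=|x-gx|^2/|x|^2$ on $\mathbb P(V)$ and the set
$$Y_g:=\{x\in\mathbb P(V)\mid [x,gx]\text{ is regular and }\tau([x,gx])\ne0\}.$$
The points $x$ for which all the segments $[x,gx]$ are regular form a dense open set. Indeed, $\alpha_H(gx)/\alpha_H(x)$ is either non-constant or an eigenvalue of $g$. So some $Y_g$ is non-empty, by Lemma 2.1. Put $c:=\min_g\inf_{Y_g}Q_g$.

*Step 1. There are $g$ and $z\in\overline{Y_g}$ with $Q_g(z)=c=\min_{\mathbb P(V)}Q_g$.*

Suppose not. Then each point of the compact set $\overline{Y_g}\cap Q_g^{-1}(c)$ is either a non-critical point of $Q_g$ or an eigenvector outside $V_1$. In the second case, the Levi form $\mathcal LQ_g$ is negative in the direction of $V_1$. The Levi form of $f_g:=-e^{-NQ_g}$ is
$$Ne^{-NQ_g}\,(\mathcal LQ_g-N|\partial Q_g|^2).$$
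For large $N$, it therefore has a negative direction at each point of a compact neighbourhood $U_g$ of that set.

Let $h(x):=-\sum_H\log(|\alpha_H(x)|/|x|)$. This function is non-negative and tends to $+\infty$ near the hyperplanes. Its Levi form is a constant multiple of the Fubini–Study form. For $\eta>0$, choose a pair $(g,x)$ that minimizes $f_g(x)+\eta h(x)$ among the pairs with $x\in\overline{Y_g}$ regular. As $\eta\to0$, we have $Q_g(x)\to c$. So, for small $\eta$, the point $x$ lies in $U_g$ and the Levi form of $f_g+\eta h$ has a negative direction there. Thus $x$ is not a local minimum of $f_g+\eta h$.

On the other hand, minimality gives $x\notin\overline{Y_{g'}}$ whenever $Q_{g'}(x)<Q_g(x)$. Hence $\tau$ vanishes on $E_{|x-gx|}(x,\sigma x)$. Since $x\in\overline{Y_g}$, Lemma 2.1 shows that $\tau$ is non-zero on every element of $\mathrm{Seg}(x,gx)$. So $\overline{Y_g}$ contains a neighbourhood of $x$, and $x$ is a local minimum of $f_g+\eta h$. This is a contradiction.

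*Step 2.* Represent $z$ by a vector, so that $gz=\lambda z$ with $|1-\lambda|^2=c$. Let $W'$ be the group generated by the reflections fixing $z$, and let $V':=(V^{W'})^\perp$. Then $\dim V'<\dim V$, and $g|_{V'}$ normalizes $W'$ and is generic. For a $g$-loop $\gamma$ of $(V',W')$, put
$$\tau'(\gamma):=\tau\bigl(t\mapsto(1-t+t\lambda)z+\eta\gamma(t)\bigr)\qquad(\eta>0\text{ small}).$$
For small $\eta$, this path avoids the hyperplanes not containing $z$. Monodromy generators of $W'$ give monodromy generators of $W$, so $\tau'$ is a $g$-trace. It is non-zero: if $x\in Y_g$ is close to $z$ and $x'$ is its projection on $V'$, then $\tau'([x',gx'])=\tau([x,gx])$.

By induction, there are $g'\in gW'$ and $x'\in V'$, good for $g'$, with $\tau'([x',g'x'])\ne0$. For each $t\in(0,1]$ and small $\eta$, we have $z+\eta x'(t)\in Y_{g'}$. The value of $Q_{g'}$ at this point is a weighted mean of $c$ and $Q_{g'}(x'(t))$. So, if $V'\ne0$, we get $Q_{g'}(x'(t))\ge c$. By (i), $x'$ has a non-zero component in the first eigenspace of $g'|_{V'}$. Letting $t\to0$, we see that all the numbers $\mu_i$ of $g'|_{V'}$ are at least $c$. The same holds on $V^{W'}$, where $g'=g$.

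Hence $z$ lies in the first eigenspace of $g'$. For $x:=z+\eta x'$, we have
$$t^{-c}x(t)=z+\eta\,t^{-c}x'(t),\qquad|t^{-c}x'(t)|\le|x'|.$$
So, for small $\eta$, conditions (i) and (ii) hold for the hyperplanes not containing $z$. They hold for the other hyperplanes because $x'$ is good. Therefore $x$ is good for $g'$, and $\tau(g')=\tau'([x',g'x'])\ne0$. ∎

We return to the notation of the Introduction.

**Theorem 2.3.** *For every morphism from $A$ to a field $k$, we have $\dim_kZ(k\mathcal H)=|\mathrm{Irr}(W)|$.*

*Proof.* The inequality $\ge$ follows from (H2) by semicontinuity. By (H1), $Z(k\mathcal H)$ is isomorphic to the space of trace functions on $k\mathcal H$.

Let $\sigma$ be the scalar $e^{i\vartheta}$, with $\vartheta/\pi$ irrational. It is generic. Following a $\sigma$-loop $\gamma$ by the arc $t\mapsto e^{-i\vartheta t}\gamma(1)$ produces a loop in $V^{\rm reg}/W$. In this way the trace functions embed linearly in the space of $\sigma$-traces, and the resulting $\tau$ satisfy $\tau(wgw^{-1})=\tau(g)$. By Proposition 2.2, a trace function is determined by the class function $w\mapsto\tau(\sigma w)$ on $W$. ∎

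## 3. On Hecke algebras

### 3.1. Blocks and prime ideals

By Theorem 2.3, the algebra $A_{\mathfrak P}\mathcal H$ satisfies Assumptions 1.1 for every prime ideal $\mathfrak P$ of $A$. So do its direct factors, since the dimension of the centre of a factor cannot decrease under specialization.

**Lemma 3.1.** *Let $\mathcal B\subseteq\mathrm{Irr}(W)$.*

1. *Let $\mathfrak q$ have height one. If it contains no $s_\chi$ with $\chi\in\mathcal B$, then $e_{\mathcal B}\in A_{\mathfrak q}\mathcal H$, and $A_{\mathfrak q}\mathcal He_{\mathcal B}$ is a product of matrix algebras. Otherwise, $\mathfrak q=\mathfrak pA$ for a prime $\mathfrak p$ of $\mathbb Z_K$, or $\mathfrak q=\Psi(M)A$ for a factor of one of these $s_\chi$.*
2. *We have $e_{\mathcal B}\in A_{\mathfrak P}\mathcal H$ if and only if $e_{\mathcal B}\in A_{\mathfrak q}\mathcal H$ for all $\mathfrak q\subseteq\mathfrak P$ of height one.*
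3. *Let $\theta:A\to\mathcal O$ be a morphism to a local ring, and let $\mathfrak P$ be the preimage of the maximal ideal. The blocks of $\mathcal H_\theta$ are the images of those of $A_{\mathfrak P}\mathcal H$.*

*Proof.* The first assertion of part 1 is the usual consequence of the Schur relations; see the proof of [Ch, Thm. 2.4.12], which applies to one character at a time. The second follows from (H3). Here $\Psi(M)A$ is prime because $M$ belongs to a basis of the group of monomials. Part 2 holds because $A_{\mathfrak P}=\bigcap A_{\mathfrak q}$.

For part 3, let $Z$ be the centre of a block of $A_{\mathfrak P}\mathcal H$. Through the central characters $\omega_\chi$, the connected space $\mathrm{Spec}\,Z$ is a finite union of closed copies of $\mathrm{Spec}\,A_{\mathfrak P}$. Two copies that meet share their closed point. So $Z$ is local, with the same residue field as $A_{\mathfrak P}$. Then $\mathcal O\otimes Z$ is local, and it is the centre of the specialized block. ∎

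Let $(b_i)$ be a basis of $\mathcal H$. The characteristic polynomial of $\sum t_ib_i$ in the representation $\chi$ has coefficients in $A[\mathbf t]$, since this ring is integrally closed. It can therefore be specialized, and these specializations are the polynomials meant in the Main Theorem. Over an algebraically closed field they determine the decomposition map, by the Brauer–Nesbitt lemma [GP, §§7.3–7.4].

### 3.2. The Galois action

Fix an even integer $N$ with $K\subseteq\mathbb Q(\zeta_N)$. The variety $V^{\rm reg}/W$ and each irreducible component of the discriminant are defined over $K$. After choosing a rational base point, $\mathrm{Gal}(\bar K/K)$ acts on the geometric fundamental group, which is the profinite completion $\hat B$. It acts on tame inertia through the cyclotomic character. Consequently:

**(G)** *For each $\ell\in\hat{\mathbb Z}^\times$ with $\ell\equiv1\bmod N$, some continuous automorphism of $\hat B$ sends every monodromy generator $\mathbf s$ to a conjugate of $\mathbf s^\ell$.*

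This is the classical branch cycle argument. See [SGA1, Exp. XII, XIII], and [Mar], [CGL] for the Galois action on complex braid groups. Twisting braid group representations in this way goes back to Drinfeld and Ihara.

**Lemma 3.2.** *Let $S$ be a complete Noetherian local ring with finite residue field, and let $\theta:A\to S$. For $\ell$ as in (G), define $\theta^\ell$ to agree with $\theta$ on $\mathbb Z_K$ and to send $v_{\mathcal C,j}$ to $\theta(v_{\mathcal C,j})^\ell$. Then $\mathcal H_{\theta^\ell}\simeq\mathcal H_\theta$ as $S$-algebras.*

*Proof.* The group $\mathcal H_\theta^\times$ is profinite, so $B\to\mathcal H_\theta^\times$ extends to $\hat B$. Compose this map with the automorphism given by (G). We have $\theta^\ell(u_{\mathcal C,j})=\theta(u_{\mathcal C,j})^\ell$. Moreover $\prod_j(\mathbf s^\ell-\theta(u_{\mathcal C,j})^\ell)=0$ in $\mathcal H_\theta$, as one sees in finite quotients, where $\ell$ can be replaced by a positive integer.

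We thus obtain a morphism $\mathcal H_{\theta^\ell}\to\mathcal H_\theta$. It is surjective modulo the maximal ideal, because $B$ is dense in $\hat B$. Both algebras are free of rank $|W|$, so it is an isomorphism. ∎

Now grade $A$ by giving each $v_{\mathcal C,j}$ an integer degree $n_{\mathcal C,j}$. Define a $\mathbb Z_K$-algebra morphism
$$\delta:A\to A[[\epsilon]],\qquad v_{\mathcal C,j}\mapsto v_{\mathcal C,j}(1+\epsilon)^{n_{\mathcal C,j}}.$$
It extends to every localization of $A$. Base change along $\delta$ gives a deformation $\delta^*\mathcal H$ of $\mathcal H$.

**Proposition 3.3.** *Let $\mathfrak q$ be a homogeneous prime of height one of $A$. Then $\delta^*\mathcal H$ satisfies condition (b) of Proposition 1.3 at $\mathfrak q$.*

*Proof.* Let $\hat A$ be the completion of $A$ at a maximal ideal containing $\mathfrak q$. It is regular, with a finite residue field $\mathbb F$. Localize it at a prime minimal over $\mathfrak q\hat A$, and let $D$ be the strict henselization of the result. This is a discrete valuation ring dominating $A_{\mathfrak q}$. Let $\varpi$ be a uniformizer and $\kappa$ the residue field.

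*Step 1: isomorphisms at roots of unity.* Let $r$ be a prime number not dividing $N\,|\mathbb F|\,|\mathbb F^\times|$. For a primitive $r$-th root of unity $\zeta\in D$, define
$$\theta_\zeta:A\to\hat A[\zeta]\subseteq D,\qquad v_{\mathcal C,j}\mapsto v_{\mathcal C,j}\,\zeta^{n_{\mathcal C,j}}.$$
The domain $\hat A[\zeta]$ is finite over $\hat A$, so Lemma 3.2 applies to it.

Given another such root $\zeta'$, choose $\ell\in\hat{\mathbb Z}^\times$ with $\zeta^\ell=\zeta'$ and with component $1$ at every prime other than $r$. The profinite group $\hat A^\times$ has order prime to $r$, so $\theta_\zeta^\ell=\theta_{\zeta'}$. We get an isomorphism $\mathcal H_{\theta_{\zeta'}}\to\mathcal H_{\theta_\zeta}$ over $D$. Since $\theta_\zeta$ and $\theta_{\zeta'}$ are injective, it permutes the characters $\chi\in\mathrm{Irr}(W)$, by (H2).

As $r$ varies, the reductions of the pairs $(\zeta,\zeta')$ contain arbitrarily large grids, so they are Zariski dense in $\kappa^2$. Hence there is a set $I$ of pairs, still with dense reduction, for which the permutation is always the same.

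*Step 2: a generic isomorphism.* Consider the discrete valuation ring $D':=D[y,y']_{(\varpi)}$. Define $\alpha,\alpha':A\to D'$ by
$$\alpha(v_{\mathcal C,j})=v_{\mathcal C,j}\,y^{n_{\mathcal C,j}},\qquad\alpha'(v_{\mathcal C,j})=v_{\mathcal C,j}\,y'^{\,n_{\mathcal C,j}}.$$
The map $\alpha$ is injective, and $\alpha^{-1}(\varpi D')=\mathfrak q$ because $\mathfrak q$ is homogeneous. Thus $\alpha$ makes $D'$ faithfully flat over $A_{\mathfrak q}$.

Evaluate $(y,y')$ at the pairs in $I$, and put
$$P:=D'\otimes_{D[y,y']}\prod_ID.$$
This ring has no $\varpi$-torsion, so it is flat over $D'$. Also $P/\varpi P\ne0$, because $\kappa[y,y']\to\prod_I\kappa$ is injective. The isomorphisms of Step 1 combine into an isomorphism $\phi:P\mathcal H_{\alpha'}\to P\mathcal H_\alpha$ which permutes the characters.

*Step 3: comparison of two copies of $\phi$.* Let $D'_m:=D'[\epsilon]/(\epsilon^{m+1})$. Let $\delta':D'\to D'_m$ fix $D$ and $y'$, and send $y$ to $y(1+\epsilon)$. Then $\delta'\alpha=\alpha\delta$ and $\delta'\alpha'=\alpha'$. The ring
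$$\tilde S_0:=P\otimes_{D'}D'_m\otimes_{\delta',D'}P$$
is flat over $D'_m$. The two maps $i_1,i_2:P\to\tilde S_0$ agree on $\alpha'(A)$. Therefore
$$\psi:=i_1(\phi)\circ i_2(\phi)^{-1}:\ \tilde S_0\,\delta^*\mathcal H\longrightarrow\tilde S_0\,\mathcal H$$
is a well-defined isomorphism, where $A$ acts on $\tilde S_0$ through $i_1\alpha$. The two permutations cancel, so $\psi$ preserves every $\chi$.

Choose a prime of $P$ containing $\varpi$. Let $\tilde S$ be the localization of $\tilde S_0$ at its preimage under $\tilde S_0\to P\otimes_{D'}P\to P$. Then $S:=\tilde S/\epsilon\tilde S$ is local and faithfully flat over $A_{\mathfrak q}$. The maps $i_1,i_2$ agree modulo the maximal ideal, so $\psi$ reduces to the identity there.

By Lemma 1.2, $\psi\bmod\epsilon$ is conjugation by a unit of $S\mathcal H$. Lift this unit to $\tilde S\mathcal H$, and compose $\psi$ with conjugation by its inverse. The result is the identity modulo $\epsilon$. ∎

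### 3.3. Proof of the Main Theorem

Put $L:=L(\mathcal B,\theta)$. Let $\mathfrak P,\mathfrak P'$ be the preimages of the maximal ideal of $\mathcal O$ under $\theta,\theta'$.

By the hypothesis and Lemma 3.1(1), a prime of height one containing some $s_\chi$, $\chi\in\mathcal B$, lies in $\mathfrak P$ if and only if it lies in $\mathfrak P'$. Part 1 follows by applying Lemma 3.1 to the subsets of $\mathcal B$.

For part 2, note that $L$ is saturated. So there are monomials $z_1,\dots,z_d$ forming a basis of a complement of $L$, and $A=\mathbb Z_K[L][z_1^{\pm1},\dots,z_d^{\pm1}]$. Set $R:=A_{\mathfrak P}$ and $\Lambda:=R\mathcal He_{\mathcal B}$.

*Step 1: formal triviality.* Let $\delta_i$ be the morphism attached to the grading by the exponent of $z_i$. Let $\mathfrak q\subseteq\mathfrak P$ have height one. By Lemma 3.1(1), either condition (a) of Proposition 1.3 holds for $\Lambda$, or $\mathfrak q$ is generated by elements of $\mathbb Z_K[L]$.

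In the second case $\mathfrak q$ is homogeneous, and Proposition 3.3 applies. The isomorphism it provides respects $e_{\mathcal B}$, since central idempotents congruent modulo a nilpotent ideal are equal. So (b) holds for $\delta_i^*\Lambda$.

By Proposition 1.3, there is a $\delta_i$-semilinear ring morphism $\Lambda\to\Lambda[[\epsilon_i]]$ that is the identity modulo $\epsilon_i$. Compose these morphisms, extending each of them coefficientwise. We obtain an isomorphism
$$\delta^*\Lambda\simeq\Lambda[[\epsilon_1,\dots,\epsilon_d]],\tag{3}$$
where now $\delta$ fixes $\mathbb Z_K[L]$ and $\delta(z_i)=z_i(1+\epsilon_i)$. It is the identity modulo the $\epsilon_i$. Over $F[[\epsilon_1,\dots,\epsilon_d]]$ it therefore respects each matrix factor, so it preserves each $\chi\in\mathcal B$.

*Step 2: algebraization.* Let $A':=A[y_1^{\pm1},\dots,y_d^{\pm1}]$ and $\mathfrak P^+:=(\mathfrak P,y_1-1,\dots,y_d-1)$. Let $\iota:A\to A'$ be the inclusion, and let $\beta:A\to A'$ fix $\mathbb Z_K[L]$ and send $z_i$ to $z_iy_i$.

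An isomorphism $\beta^*\Lambda\to\iota^*\Lambda$ preserving the characters, together with its inverse, is a solution of a finite polynomial system over $A'_{\mathfrak P^+}$. Setting $y_i=1+\epsilon_i$ in (3) gives a solution in the completion.

We now use Artin's approximation theorem [Ar, Thm. 1.10]. For a local ring of a finitely generated $\mathbb Z$-algebra, it implies that a polynomial system solvable in the completion is solvable in the henselization. So the isomorphism exists over an étale $A'$-algebra $A''$ that has a prime above $\mathfrak P^+$. We localize $A''$ so that both pull-backs of $e_{\mathcal B}$ are defined over it. As $A''$ has no $\mathbb Z$-torsion, Newton's identities show that the isomorphism preserves the characteristic polynomials. The image $\Omega$ of $\mathrm{Spec}\,A''$ is an open neighbourhood of $\mathfrak P^+$.

*Step 3: specialization.* Let $k$ be the residue field of $\mathcal O$. For $s\in(\mathcal O^\times)^d$, let $\theta_s$ agree with $\theta$ on $\mathbb Z_K[L]$ and send $z_i$ to $\theta(z_i)s_i$.

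Extend $\theta$ to $A'$ by $y_i\mapsto s_i$. The closed point of $\mathrm{Spec}\,\mathcal O$ maps into $\Omega$ exactly when the reduction $\bar s$ lies in a certain open set $\Omega_\theta\subseteq(k^\times)^d$, which contains $1$. In that case $A'\to\mathcal O$ factors through $A''$, because $\mathcal O$ is strictly henselian. Thus
$$\mathcal H_\theta e_{\mathcal B}\simeq\mathcal H_{\theta_s}e_{\mathcal B}\qquad(\bar s\in\Omega_\theta),$$
by an isomorphism preserving the characteristic polynomials.

The same argument applies to $\theta'$, and $\theta'=\theta_{s_0}$ for some $s_0$. Since $k$ is infinite, we can choose $s$ with $\bar s\in\Omega_\theta\cap\bar s_0\Omega_{\theta'}$. Both algebras in the theorem are then isomorphic to $\mathcal H_{\theta_s}e_{\mathcal B}$ in the required way. ∎

**Remark.** I do not know whether it suffices for $\theta$ and $\theta'$ to agree on the monomials $M$ themselves, rather than on their saturation.

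## 4. Rouquier blocks and blocks over a field

### 4.1. Cyclotomic Hecke algebras

Recall that a cyclotomic specialization has the form $v_{\mathcal C,j}\mapsto y^{n_{\mathcal C,j}}$. It lies on the essential hyperplane of an essential monomial $M$ when it sends $M$ to $1$. The Rouquier ring is $\mathcal R:=\mathbb Z_K[y^{\pm1},(y^n-1)^{-1}_{n\ge1}]$.

**Corollary 4.1.**

1. *Let $R$ be a Laurent polynomial ring over $\mathbb Z_K$. Let $\varphi,\varphi':A\to R$ be $\mathbb Z_K$-algebra morphisms which send monomials to monomials and send the same $\mathfrak p$-essential monomials to $1$. Then $\mathcal H_\varphi$ and $\mathcal H_{\varphi'}$ are isomorphic over the strict henselization of $R_{\mathfrak pR}$, and they have the same decomposition matrix at $\mathfrak pR$.*
2. *Two cyclotomic Hecke algebras lying on the same essential hyperplanes are isomorphic over the strict henselization of $\mathcal R$ at every prime, and they have the same decomposition matrices there.*

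*Proof.* In part 1, we have $\varphi(\Psi(M))\in\mathfrak pR$ exactly when $\varphi(M)=1$ and $\Psi(1)\in\mathfrak p$. So the two groups $L$ attached to $\mathcal B=\mathrm{Irr}(W)$ coincide. Both morphisms are trivial on this group, since the group of monomials of $R$ is torsion-free. The Main Theorem now applies. Part 2 is proved in the same way, because $\Psi(y^a)\in\mathcal R^\times$ for $a\ne0$. ∎

### 4.2. The locus of a block

Let $\boldsymbol\pi$ be the central element of $B$ given by the loop $t\mapsto e^{2\pi it}x_0$. The element $P_\chi:=\omega_\chi(\boldsymbol\pi)$ is a unit of $A$ with value $1$ at $\mathbf v=1$, so it is a monomial. Let $L_{\mathcal B}$ be the saturation of $\{P_\chi/P_\psi\mid\chi,\psi\in\mathcal B\}$.

We recall some results of [GGOR, Thm. 2.19, §5, Cor. 5.18]; see also [Ro2, §5]. Given a specialization $A\to\mathbb C$, choose logarithms of the parameters. The category $\mathscr O$ of the associated rational Cherednik algebra is a highest weight category with standard objects $\Delta(\chi)$. Distinct $\chi,\psi$ are incomparable when $c_\chi=c_\psi$. Here the $c_\chi$ are linear forms in the logarithms and, with suitable conventions, $P_\chi/P_\psi=\exp(2\pi i(c_\chi-c_\psi))$ identically. The KZ functor sends $\Delta(\chi)$ to a module affording the specialization of $\chi$, and it induces a bijection on blocks.

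**Proposition 4.2.** *If $\mathcal B$ is a block of $\mathcal H_\theta$, then $L(\mathcal B,\theta)=L_{\mathcal B}$.*

*Proof.* Let $\mathfrak P$ be as in Lemma 3.1(3). By that lemma, any two characters of $\mathcal B$ are joined by a chain in which consecutive terms $\chi\ne\psi$ share a block of $A_{\mathfrak q}\mathcal H$. Here $\mathfrak q\subseteq\mathfrak P$ is either $\mathfrak pA$ or $\Psi(M)A$ with $M\in L(\mathcal B,\theta)$. We have $P_\chi\equiv P_\psi\bmod\mathfrak q$ by [Ch, Prop. 2.1.10]. So $P_\chi/P_\psi$ is $1$ in the first case and a power of $M$ in the second. Hence $L_{\mathcal B}\subseteq L(\mathcal B,\theta)$.

Conversely, let $\Psi(M)\in\mathfrak P$ be a factor of $s_\chi$, with $\chi\in\mathcal B$. Put $\mathfrak q:=\Psi(M)A$, and let $b\subseteq\mathcal B$ be the block of $\chi$ in $A_{\mathfrak q}\mathcal H$. We have $|b|>1$, because $t(e_{\{\chi\}})=\chi(1)/s_\chi\notin A_{\mathfrak q}$.

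Embed $A/\mathfrak q$ in $\mathbb C$ over $\mathbb Z_K$. Then $b$ labels a block of $\mathscr O$. A highest weight category with trivial order is semisimple, so the forms $c_\psi$, $\psi\in b$, are not all equal. Thus $P_\psi/P_{\psi'}\ne1$ for some $\psi,\psi'\in b$. This monomial is congruent to $1$ modulo $\Psi(M)$, so it is a non-zero power of $M$. Hence $M\in L_{\mathcal B}$. ∎

Let $k$ be an algebraically closed field that is a $\mathbb Z_K$-algebra. Let $T$ be the torus of $\mathbb Z_K$-algebra morphisms $A\to k$, and $T_{\mathcal B}$ the subtorus of those that are trivial on $L_{\mathcal B}$. Let $X_{\mathcal B}\subseteq T$ be the set of $\theta$ for which $\mathcal B$ is a block of $\mathcal H_\theta$.

**Theorem 4.3.** *The set $X_{\mathcal B}$ has finitely many connected components, and their number is bounded independently of $k$. Each component is obtained from a coset of $T_{\mathcal B}$ by removing the zeros of the factors $\Psi(M)$ of the $s_\chi$, $\chi\in\mathcal B$, with $M\notin L_{\mathcal B}$. On each component, the isomorphism class of $\mathcal H_\theta e_{\mathcal B}$ and its decomposition matrix are constant.*

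*Proof.* Let $\theta\in X_{\mathcal B}$. The chains in the previous proof show that $\theta(P_\chi/P_\psi)=1$ for all $\chi,\psi\in\mathcal B$. These quotients generate a subgroup of finite index in $L_{\mathcal B}$. This index bounds the number of cosets of $T_{\mathcal B}$ that meet $X_{\mathcal B}$.

Let $\theta'\in\theta T_{\mathcal B}$. If one of the factors with $M\notin L_{\mathcal B}$ vanishes at $\theta'$, then $\theta'\notin X_{\mathcal B}$ by Proposition 4.2. Otherwise, the same factors vanish at $\theta$ and at $\theta'$. The Main Theorem then gives $\theta'\in X_{\mathcal B}$, together with the isomorphism. So $X_{\mathcal B}\cap\theta T_{\mathcal B}$ is the stated open subset of the coset, and it is connected. ∎

**Example 4.4.** The restriction to connected components is necessary. Let $W$ be of type $G_2$, with $(T_s-a)(T_s+1)=(T_t-b)(T_t+1)=0$, and let $k=\mathbb C$. The two characters $\chi_\pm$ of degree $2$ satisfy $\chi_\pm(T_sT_t)=\pm\sqrt{ab}$.

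Take $(a,b)=(-1,\zeta_6)$ or $(\zeta_6,-1)$, with $\sqrt{ab}=1-\zeta_6$. In both cases, $\chi_+$ and the four linear characters form a block. The linear characters $(T_s,T_t)\mapsto(a,b)$ and $(T_s,T_t)\mapsto(-1,b)$ become equal at the first point, but not at the second. So the two decomposition matrices differ.
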